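# Elucidating Reaction Mechanisms with Coarse Rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the orbital rotations that dominate fault-tolerant simulations of nitrogenase need only four to seven bits. Every angle is rounded up or down in superposition, and the quantum walk averages over the roundings coherently. For the 76-orbital model of the iron–molybdenum cofactor, we prove that an energy can be measured to 1 mHa with $1.59\times10^9$ T gates. The lowest count known to us for the same Hamiltonian and the same error guarantee is $2.50\times10^9$, on about a third as many logical qubits. The method also changes the scaling. Applying one of $K$ rotated occupation operators on $N$ orbitals to $d$ bits takes $O(N+\sqrt{KNd}+d\log N)$ T gates, compared with $\Theta(Nd)$ for the usual rotations alone. The square-root term is optimal.

---

A proposed reaction mechanism stands or falls with the relative energies of its intermediates and transition structures. These energies enter rate constants exponentially, and they are hardest to obtain for open-shell transition-metal clusters. The standard example is the iron–molybdenum cofactor (FeMoco) at which nitrogenase reduces dinitrogen.

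Reiher, Wiebe, Svore, Wecker and Troyer [1] gave the first estimate of what one such energy would cost on a quantum computer: about $10^{14}$ T gates for 1 mHa in a 54-orbital active space. Li *et al.* later proposed a more representative 76-orbital model [2]. Quantum walks built from factorized Hamiltonians lowered the cost of both by orders of magnitude [3–6]. Low *et al.* [7] then combined double-factorized tensor hypercontraction (DFTHC) with spectral amplification, reaching $3.41\times10^8$ and $9.99\times10^8$ Toffoli gates for the two models.

Recent work has concentrated on compiling this walk [8–11]. Building on the circuits of Shirobokov *et al.* [11], Wu and Shang [12] gave a formally verified circuit for the 76-orbital model with $2.50\times10^9$ T gates. Each step of their walk uses 38,756 T gates, of which 30,396 are spent on Givens rotations. These rotations have been costly ever since Ref. [4], because every bit of every angle passes through an adder.

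Here, we show that most of these bits never need to reach an adder. They can instead set the bias of a single sign, which decides whether a coarse angle is rounded up or down. A complete walk step then costs 22,558 T gates, less than the rotations alone in Ref. [12], while the number of steps grows by 9%. The bounds hold for arbitrary real factors, so no refitting of the Hamiltonian is involved. All counts are derived by hand from published parameters.

## I. Quantum chemical model

### Factorized Hamiltonians

Consider $N$ spatial orbitals. For a real unit vector $u$, let $n_{u\sigma}$ be the occupation of the rotated orbital with spin $\sigma$, and put

$$Z_\sigma(u)=1-2n_{u\sigma},\qquad z(u)=\tfrac12\sum_\sigma Z_\sigma(u).$$

A DFTHC Hamiltonian [7] has the form

$$H=E_{\rm LB}+\sum_{k=1}^N\mu_k\,[1\pm z(u_k)]+\frac12\sum_{r=1}^R\sum_{c=1}^C\Big(w_{rcB}+\sum_{b=0}^{B-1}w_{rcb}\,z(u_{rb})\Big)^2, \tag{1}$$

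where $\mu_k\ge0$ and the sign may depend on $k$. Its standard normalization is

$$\Lambda=\sum_k\mu_k+\frac14\sum_{r,c}\Big(\sum_{b=0}^B|w_{rcb}|\Big)^2 .$$

With spectral amplification, the number of walk steps needed for energies below $E_{\rm LB}+g$ is proportional to $\sqrt{g(2\Lambda-g)}$.

### The energy measurement

We adopt the specification of Ref. [12]. The input is an eigenstate of energy $E$, and the output $\hat E$ must satisfy

$$\mathbb E\Big[\big(\min(\hat E,\tau)-\min(E,\tau)\big)^2\Big]\le(1\ {\rm mHa})^2 \tag{2}$$

for every cutoff $\tau$ up to 0.1 Ha above the ground-state energy.

The 113-electron Hamiltonian of Ref. [12] has $(N,R,B,C)=(76,15,57,19)$, $\Lambda=179.5533$ Ha and $E_{\rm LB}=-213.348005$ Ha. Its ground-state energy is certified there to be at most $-208.695044$ Ha. We may therefore take $g=4.753$ Ha. We use nothing else about this Hamiltonian.

## II. Quantum Simulation with Coarse Rotations

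### Rounding in superposition

The operator $Z_\sigma(u)$ is a product of two Majorana operators, each linear in $u$. Each can be generated from a fixed Majorana operator by a binary tree of $N-1$ plane rotations.

We round every angle to one of two neighbouring points of a coarse grid. The choice is controlled by a small register in superposition, which we call a *seed*. The walk reflects about the seed state, so the operator that it encodes is exactly the mean over the roundings. No sampling noise arises. Three observations make this economical.

First, if different levels of the tree have independent seeds, the mean vector can be steered in any direction. Rounding only shortens it, and does so at second order in the grid spacing. Our grids retain more than 96.8% of its length for every $N$.

Second, a rounding decision needs no comparator. The seed points to position $j$ with probability $2^{-j}$, and the circuit reads the $j$th binary digit of the desired bias. This costs about one T gate per stored digit. The same decision serves a rotation and its inverse.

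Third, only one of the two Majorana operators must be accurate. After symmetrizing their product, we aim the accurate one at the mirror image of the other's error. The remaining error is quadratic, so the second operator needs half as many digits.

The coefficients in Eq. (1) are treated in the same spirit. We sample them from a coarse distribution and correct them by the mean of one further sign.

### Relation to earlier techniques

Mixing nearby rotations at random is an established way to suppress synthesis errors [13], and Koczor, Morton and Benjamin interpolate between discrete angles [14]. Those methods average channels over runs, whereas we average amplitudes within one run. Geometrically weighted combinations of sign patterns appear in the state preparation of Gosset, Kothari and Wu [15]. Trees of Majorana rotations are used in Refs. [10,16], and the cancellation of first-order errors resembles Dunlap's robust density fitting [17]. The low-level gadgets are also known and are credited in Appendix A. Our contributions are the coherently rounded tree, the asymmetric pairing of two such trees, and the resulting bounds.

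## III. Resource Estimates

Table I compares the costs. As in Refs. [1,7,12], the preparation of the input state is excluded. Our counts include all other non-Clifford operations and hold for every sequence of measurement outcomes.

| Model | Method | T gates | CCZ states | Log. qubits |
|---|---|---|---|---|
| 76 orbitals | Low *et al.* [7] | $4.00\times10^9$ † | $9.99\times10^8$ | 1459 |
| | Fu and Shang [9], as quoted in [12] | $3.60\times10^9$ † | $9.00\times10^8$ | 1454 |
| | Wu and Shang [12] | $2.50\times10^9$ | $7.43\times10^8$ | 734 |
| | **This work** | $\mathbf{1.59\times10^9}$ | $\mathbf{6.76\times10^8}$ | $<2200$ |
| 54 orbitals | Reiher *et al.* [1], serial | $1.0\times10^{14}$ | – | 111 |
| | Low *et al.* [7] | $1.36\times10^9$ † | $3.41\times10^8$ | 1137 |
| | **This work** | $\mathbf{5.62\times10^8}$ | $\mathbf{2.37\times10^8}$ | $<1400$ |

**Table I.** Cost of one energy measurement at 1 mHa. The T and CCZ columns are alternative prices for the same circuit. A dagger marks a Toffoli count converted at four T gates each.

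The matched comparison is with Ref. [12], where the Hamiltonian and the guarantee are identical to ours. We save 36% of the T gates.

The 54-orbital row is included for continuity with Ref. [1]. It uses $(R,B,C)=(10,27,27)$, $\Lambda\le58.35$ Ha and $g=4.06$ Ha from Ref. [7]. This $g$ is an estimate for the ground state and is not a certified bound. The compilation methods of Refs. [9,11,12] would also lower the 54-orbital baseline. We make no numerical comparison with the compilations of Refs. [8,10].

### Resource requirements with quantum error correction

The benefit depends on how magic states are supplied. If T states are produced directly, the demand falls by 36%. If only CCZ states are produced, Ref. [12] charges one per temporary AND and one per two remaining T gates. Under that rule the demand falls by 9%.

Our circuit is wider than that of Ref. [12], and its product of qubits and T gates is larger by a factor of about 1.8. It also makes heavy use of Clifford gates for table access. We therefore claim a lower magic-state count, but not a lower physical spacetime volume.

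## IV. Discussion

Precision is cheap in this construction. An additional bit costs about 1.5 T gates per orbital each time $Z_\sigma(u)$ is applied, compared with 16 in Ref. [12]. This is what allows us to reproduce a given Hamiltonian with worst-case error bounds. The same circuit can be programmed with the unrounded DFTHC factors, given their values of $\Lambda$ and $g$. Doing so removes the quantization error, which lies outside the guarantee of Ref. [12]. The errors of the tensor fit and of the active space remain.

The method applies to any block encoding assembled from rotated occupation numbers. For tensor hypercontraction with $K=\Theta(N)$ vectors, Theorem 2 lowers the cost of applying them from order $Nd$ to order $N\sqrt d$, provided $d\le N^2/\log^2N$. It also shows that no circuit does asymptotically better for general vectors. Further asymptotic savings on this operation must therefore exploit structure in the orbitals.

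## Appendix A: Circuit Primitives

Clifford gates, Pauli measurements and classical feedforward are free. For any Pauli operator $P$, the gate $e^{\pm i\pi P/8}$ costs one T gate. A temporary AND costs four T gates and is erased for free by measurement [18].

A register is *one-hot* if exactly one of its wires is 1. Every Boolean function of its value is a parity of wires. Such a function can therefore control a Pauli gate, or the sign of a Pauli rotation, at no cost.

One-hot encoders with two T gates per wire are used in Ref. [12], which builds on Ref. [11]. Table lookup by sequences of T rotations is described in Ref. [19]. We prove the versions that we need.

**Lemma 1.**

(a) *Given a one-hot register and a bit $a$, any $n$ of its wires can each be split in two according to $a$ with $2n+2$ T gates. If all wires are split, $2n$ suffice.*

(b) *Given one-hot registers with values $x$ and $j\in\{1,\dots,J\}$, any bit $f(x,j)$ can be computed with $J+1$ T gates if $J$ is odd, and $J+2$ if $J$ is even.*

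*Both operations are undone for free.*

*Proof.* (a) Treat the parity of the unsplit wires, if there are any, as one more wire. From each wire apply a controlled Hadamard gate, costing two T gates, to a fresh qubit. Exactly one target is now $|+\rangle$ and the others are $|0\rangle$. Measure the joint parity of $a$ and all the targets. The outcome is uniform and independent of the data. If it is 1, apply a CNOT from each wire to its target. The target of wire $e$ now holds $ea$, and a CNOT turns $e$ into $e(1-a)$. To undo the split, reverse this CNOT and erase the targets as temporary ANDs.

(b) Let $J$ be odd, let $e_i$ be the wires of the second register, and put $f_i=(-1)^{f(x,i)}$. For each $i$, rotate a qubit that starts in $|+\rangle$ about the $z$ axis by $(\pi/4)f_i(-1)^{e_i}$. The total angle is

$$\frac\pi4\sum_i f_i-\frac\pi2 f_j .$$

The first term depends only on $x$, and equals $\pm\pi/4$ plus a multiple of $\pi$. One T gate and a controlled $Z$ remove it, up to a power of $i$ that phase gates on the wires of $x$ cancel. A fixed Clifford gate maps the two possible remaining states to $|f(x,j)\rangle$. For even $J$, add a wire that is always 0. To erase the output, measure it in the $X$ basis. The possible phase $(-1)^{f(x,j)}$ is a product of CZ gates between the two registers. ∎

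The next lemma is the catalysed rotation of Refs. [18,20]. It uses reusable qubits $e^{i\beta Z/2}|+\rangle$ with $\beta=\pi/8,\dots,\pi/2^k$.

**Lemma 2.** *Let $P$ be a Pauli operator, and let $t_1,\dots,t_k,y$ be signs stored in other qubits. Then $e^{iP\Theta/2}$ with*

$$\Theta=\sum_{l=1}^k t_l\frac{\pi}{2^l}+y\frac{\pi}{2^k}$$

*can be applied exactly with $k-2$ ANDs and two further T gates, that is, with $4k-6$ T gates.*

*Proof.* Any three signs obey $a+b+c=2\,{\rm maj}(a,b,c)+abc$. Suppose that we want the phase $e^{i\beta(a+b)/2}$. Multiply the $Z$ value of the catalyst by $ab$ using Clifford gates. Its amplitude at the new value $c$ is then proportional to $e^{i\beta abc/2}$. Compute the majority with one AND and apply $e^{i\beta\,{\rm maj}}$. By the identity, the desired phase has been applied and the catalyst is restored.

Two rotations by $\pm\beta$ are thus reduced to one by $\pm2\beta$. Start with the signs $Pt_k$ and $Py$, and combine each majority with the next sign $Pt_l$. After $k-2$ steps there remain two rotations by $\pm\pi/4$ and a Clifford rotation by $\pm\pi/2$. ∎

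A *$J$-seed* is a one-hot register of $J+2$ wires whose squared amplitudes are $2^{-1},\dots,2^{-J},2^{-J-1},2^{-J-1}$. It is prepared from its first wire by $J+1$ balanced beam splitters $e^{i\pi(XY-YX)/8}$. These preserve the one-hot subspace and cost $2(J+1)$ T gates in all.

Every $m\in[-1,1]$ is within $2^{-J}$ of a number $\tilde m=\sum_{j=1}^Jf_j2^{-j}$ with $f_j=\pm1$. Define a sign $y$ to be $f_j$ on wire $j\le J$, and $f_1$ and $-f_1$ on the last two wires. Then

$$\mathbb E\,y=\tilde m,\qquad|\tilde m-m|\le2^{-J}. \tag{3}$$

Suppose that $m$ depends on a one-hot address $x$ and that $J$ is odd. Lemma 1(b) then computes $y$ with $J+1$ T gates. The last two wires are merged with the first, and a CNOT from the last wire supplies the minus sign.

## Appendix B: Implementing Orbital Rotations

Build a binary tree on the $N$ orbitals in $\ell_{\max}=\lceil\log_2N\rceil$ rounds. Each round pairs up the remaining subtrees, leaving one over if necessary. Let $n_\ell$ be the number of nodes created in round $\ell$.

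Leaf $p$ carries the $p$th basis vector. A node with angle $\Theta$ carries $\cos\Theta\,v_L+\sin\Theta\,v_R$, where $v_L$ and $v_R$ are the vectors of its children. Every unit vector occurs at the root for suitable angles.

For Majorana operators $\gamma_p$, write $\gamma(v)=\sum_pv_p\gamma_p$. Conjugation by $e^{\Theta\gamma_q\gamma_p/2}$ sends $\gamma_p$ to $\cos\Theta\,\gamma_p+\sin\Theta\,\gamma_q$. One Pauli rotation per node therefore gives a unitary $U$ with $U\gamma_1U^\dagger=\gamma(v)$.

In round $\ell$ we take

$$k_\ell=4+\lfloor\ell/2\rfloor,\qquad h_\ell=\pi/2^{k_\ell},\qquad\Theta=\Theta_0+yh_\ell .$$

Here $\Theta_0$ is an odd multiple of $h_\ell$, so Lemma 2 applies. All signs $y$ of one round are drawn from one $J$-seed, and different rounds have independent seeds.

**Lemma 3.** *For every unit vector $u$, the angles $\Theta_0$ and the digits $f_j$ can be chosen so that the root vector satisfies $\mathbb E\,v=\kappa\bar v$. Here $0.9682\le\kappa\le1$, and $\bar v$ is a unit vector within angle $0.265\cdot2^{-J}$ of $u$.*

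*Proof.* Let $\theta_\nu$ be exact tree angles for $u$, and work from the leaves upward. Suppose that the children of node $\nu$ have means $\kappa_L\bar v_L$ and $\kappa_R\bar v_R$. If the sign at $\nu$ has mean $m$, then with $h=h_\ell$

$$\mathbb E(\cos\Theta,\sin\Theta)=\varrho\,(\cos\chi,\sin\chi),$$

$$\chi=\Theta_0+\arctan(m\tan h),\qquad\cos h\le\varrho\le1 .$$

This sign is independent of all signs below it. The mean vector at $\nu$ is therefore

$$\varrho\,(\kappa_L\cos\chi\,\bar v_L+\kappa_R\sin\chi\,\bar v_R)=\kappa_\nu(\cos\bar\theta_\nu\,\bar v_L+\sin\bar\theta_\nu\,\bar v_R),$$

with $\kappa_\nu\ge\cos h\,\min(\kappa_L,\kappa_R)$. By induction and Viète's product,

$$\kappa_\nu\ge\cos\frac\pi{16}\prod_{k\ge5}\cos^2\frac\pi{2^k}=\cos\frac\pi{16}\left(\frac{\sin(\pi/16)}{\pi/16}\right)^2>0.9682 .$$

The map $\chi\mapsto\bar\theta_\nu$ is a bijection of the circle. Its derivative is

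$$\frac{\kappa_L\kappa_R}{\kappa_L^2\cos^2\chi+\kappa_R^2\sin^2\chi}\le\frac1{0.9682}.$$

Let $\chi^*$ be the preimage of $\theta_\nu$, and let $\Theta_0$ be the odd multiple of $h$ nearest to it. Some $m\in[-1,1]$ then gives $\chi=\chi^*$. Rounding $m$ as in Eq. (3) leaves

$$|\bar\theta_\nu-\theta_\nu|\le2^{-J}\tan h/0.9682 .$$

The derivatives of the root vector with respect to different angles are orthogonal. The derivative for node $\nu$ has squared norm equal to the weight of the root vector on that subtree. The subtrees of one round are disjoint, so their weights sum to at most 1. Interpolating linearly from $\theta$ to $\bar\theta$ thus traces a path on the sphere of length at most

$$\frac{2^{-J}}{0.9682}\Big(\sum_\ell\tan^2h_\ell\Big)^{1/2}.$$

Finally, $\sum_\ell\tan^2h_\ell\le\tan^2\frac\pi{16}+\frac83\tan^2\frac\pi{32}<0.0655$, which gives the claim. ∎

From now on we quantize spin along the $x$ axis, so that $a_{p\sigma}=(a_{p\uparrow}+\sigma a_{p\downarrow})/\sqrt2$ with $\sigma=\pm1$. This does not change $z(u)$. Write $a_{p\sigma}=(\gamma_{p\sigma}+i\gamma'_{p\sigma})/2$ and define

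$$Z_\sigma(v,v')=-i\gamma_\sigma(v)\gamma'_\sigma(v').$$

This operator is bilinear, has norm $\|v\|\|v'\|$, and satisfies $Z_\sigma(u,u)=Z_\sigma(u)$.

For a sign $\zeta$, let $F_{\sigma\zeta}$ be the change of frame

$$\gamma_{p\uparrow}\mapsto\frac{\gamma_{p\sigma}+\zeta\gamma'_{p\sigma}}{\sqrt2},\qquad\gamma'_{p\uparrow}\mapsto\frac{\gamma'_{p\sigma}-\zeta\gamma_{p\sigma}}{\sqrt2}.$$

It consists of three rotations by $\pm\pi/4$ per orbital, two for the spin and one for $\zeta$. It therefore costs $3N$ T gates.

Let $U$ be a tree on the $\gamma_{p\uparrow}$ with $J=19$, and let $U'$ be an independent tree on the $\gamma'_{p\uparrow}$ with $J=9$. Define the Hermitian unitary

$$G=F_{\sigma\zeta}\,UU'\,(-i\gamma_{1\uparrow}\gamma'_{1\uparrow})\,U'^\dagger U^\dagger F_{\sigma\zeta}^\dagger . \tag{4}$$

**Lemma 4.** *For every unit vector $u$, the trees can be programmed so that*

$$\|\mathbb E\,G-\kappa_uZ_\sigma(u)\|<7.74\times10^{-7},$$

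*where $\kappa_u\in[0.9374,1]$ is known. The mean is over the seeds and a uniform $\zeta$.*

*Proof.* If the root vectors are $v$ and $v'$, averaging over $\zeta$ gives $\frac12[Z_\sigma(v,v')+Z_\sigma(v',v)]$. By independence and bilinearity, averaging over the seeds replaces $v$ and $v'$ by their means.

Aim $U'$ at $u$. Its mean is $\kappa'(\cos\omega\,u+\sin\omega\,u_\perp)$, where $u_\perp$ is a unit vector orthogonal to $u$ and $\omega\le0.265\cdot2^{-9}$. Now aim $U$ at $\cos\omega\,u-\sin\omega\,u_\perp$. The cross terms cancel, so $\mathbb E\,G$ is within $0.265\cdot2^{-19}$ of

$$\kappa\kappa'\big[\cos^2\omega\,Z_\sigma(u)-\sin^2\omega\,Z_\sigma(u_\perp)\big].$$

Take $\kappa_u=\kappa\kappa'\cos^2\omega$. The error is at most $0.265\cdot2^{-19}+\omega^2$. ∎

## Appendix C: Implementing Phase Estimation

### The walk

We use the walk of Ref. [7] with new components. Call each of the $L=N+RC$ summands of Eq. (1) a *row*. Assume that $L\le512$ and $C\ge2$, and put $n=\lceil\log_2(B+1)\rceil$. Then

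$$H-E_{\rm LB}=2\Lambda\sum_\alpha p_\alpha O_\alpha^\dagger O_\alpha,\qquad O_\alpha=\sum_bq_{\alpha b}Y_{\alpha b},$$

where $p$ is a probability distribution and $\sum_b|q_{\alpha b}|=1$.

In a two-body row, $Y_{\alpha b}$ is $z(u_{rb})$ or the identity. In a one-body row,

$$p_\alpha=\frac{\mu_k}{\Lambda},\qquad O_\alpha=\sum_\sigma\frac{|\sigma\rangle}{\sqrt2}\otimes\frac{1\pm Z_\sigma(u_k)}2,$$

with $b=0$ labelling the orbital term and $b=1$ the identity.

Round the numbers $(2^{16}-L)p_\alpha$ and $(2^{n+7}-B-1)|q_{\alpha b}|$ up to integers, and assign any remaining counts arbitrarily. This gives distributions with denominators $2^{16}$ and $2^{n+7}$ such that

$$\tilde p_\alpha\ge\Big(1-\frac L{2^{16}}\Big)p_\alpha,\qquad\tilde q_{\alpha b}\ge\Big(1-\frac{B+1}{2^{n+7}}\Big)|q_{\alpha b}| .$$

Alias sampling [21] produces $\alpha$ and $b$ with exactly these distributions from 16 and $n+7$ uniform bits. Choose

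$$0<\rho\le0.9374\Big(1-\frac{B+1}{2^{n+7}}\Big)\sqrt{1-\frac L{2^{16}}}\,, \tag{5}$$

and define

$$m_{\alpha b}=\rho\sqrt{\frac{p_\alpha}{\tilde p_\alpha}}\;\frac{q_{\alpha b}}{\tilde q_{\alpha b}\,\kappa_{\alpha b}}\in[-1,1].$$

Here $\kappa_{\alpha b}$ comes from Lemma 4, or is 1 for an identity term. Terms with $\tilde p_\alpha\tilde q_{\alpha b}=0$ never occur and are omitted. A 21-seed supplies a *weight sign* whose mean is within $2^{-21}$ of $m_{\alpha b}$.

Let $|\Omega\rangle$ be the product state of the uniform bits, the seeds, and two qubits $|+\rangle$ for $\sigma$ and $\zeta$. Controlled on these labels, the Hermitian unitary $S$ applies the weight sign times either $G$ or the identity. The identity is obtained by switching off the central Pauli operator in Eq. (4).

Let $\Pi$ project the labels onto their initial states, with two exceptions. It leaves the 16 outer bits free, and in one-body rows it also leaves $\sigma$ free. The walk is

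$$W=R_0V,\qquad R_0=2|\Omega\rangle\langle\Omega|-1,\qquad V=S(2\Pi-1)S .$$

**Lemma 5.** *Put $\Lambda'=\Lambda/\rho^2$ and $\delta=1.26\times10^{-6}$. There are rectangular operators $A$ and $\tilde A$ with*

$$\langle\Omega|V|\Omega\rangle=2\tilde A^\dagger\tilde A-1,\qquad A^\dagger A=\frac{H-E_{\rm LB}}{2\Lambda'},$$

$$\|A\|\le\rho,\qquad\|\tilde A-A\|\le\delta .$$

*Proof.* Since $S$ is block diagonal in the labels, projecting a label onto its initial state averages over it. Let $\tilde O_\alpha$ be the resulting operator in row $\alpha$. Then $\langle\Omega|S\Pi S|\Omega\rangle=\sum_\alpha\tilde p_\alpha\tilde O_\alpha^\dagger\tilde O_\alpha$. Lemma 4 and Eq. (3) give

$$\big\|\tilde O_\alpha-\rho\sqrt{p_\alpha/\tilde p_\alpha}\,O_\alpha\big\|\le7.74\times10^{-7}+2^{-21}<\delta .$$

Take $\tilde A=\sum_\alpha\sqrt{\tilde p_\alpha}\,|\alpha\rangle\otimes\tilde O_\alpha$ and $A=\rho\sum_\alpha\sqrt{p_\alpha}\,|\alpha\rangle\otimes O_\alpha$. ∎

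### Readout

We use sine-window phase estimation [5,21]. Let $D$ be the least power of two with $D\ge M+2$. A clock of dimension $D$ is prepared with amplitudes

$$a_j=\sqrt{\frac2{M+2}}\,\sin\frac{\pi(j+1)}{M+2},\qquad0\le j\le M .$$

Branch $j$ receives $(VR_0)^{M-j}(R_0V)^j=W^{2j-M}$. This takes $M$ uses of $V$, each followed by a reflection $R_0$ with one extra control. Unary iteration over the clock supplies these controls at one AND per step. An inverse Fourier transform and a measurement give an integer $o$. We output

$$\hat E=E_{\rm LB}+\Lambda'(1-|\cos\hat\phi|),\qquad\hat\phi=\pi o/D .$$

Consider a right singular vector of $\tilde A$ with singular value $\tilde s=\sin(\tilde\phi/2)$. Together with $|\Omega\rangle$ it generates a subspace on which $W$ has eigenvalues $-e^{\pm i\tilde\phi}$. These subspaces are mutually orthogonal, so the output distribution is a mixture over $\tilde\phi$ and the sign. For each component,

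$$\mathbb E\,e^{2i\hat\phi}=e^{\pm2i\tilde\phi}\sum_ja_ja_{j+1}=e^{\pm2i\tilde\phi}\cos\frac\pi{M+2}.$$

It follows that, for any angle $\phi_0$,

$$\mathbb E\sin^2(\hat\phi\mp\phi_0)\le\frac{\pi^2}{4(M+2)^2}+\sin^2(\tilde\phi-\phi_0). \tag{6}$$

## Appendix D: Error propagation

The input is an eigenstate of $H$, but not necessarily of $\tilde A^\dagger\tilde A$. We control the difference without assuming a spectral gap.

**Lemma 6.** *Suppose that $A^\dagger A\psi=s^2\psi$, with $\|\psi\|=1$ and $s\ge0$. Then the distribution of $\tilde s$ in the state $\psi$ satisfies $\mathbb E(\tilde s-s)^2\le2\delta^2$.*

*Proof.* Let $\mathcal D=\begin{pmatrix}0&A^\dagger\\A&0\end{pmatrix}$, and define $\tilde{\mathcal D}$ likewise. Put $\Psi=(\psi,A\psi/s)$, or $\Psi=(\psi,0)$ if $s=0$. Then $\mathcal D\Psi=s\Psi$, so $\|(\tilde{\mathcal D}-s)\Psi\|^2\le2\delta^2$. Since $\big||t|-s\big|\le|t-s|$ for real $t$, the same bound holds with $|\tilde{\mathcal D}|$ in place of $\tilde{\mathcal D}$. The first component of $(|\tilde{\mathcal D}|-s)\Psi$ is $[(\tilde A^\dagger\tilde A)^{1/2}-s]\psi$. ∎

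**Theorem 1.** *Let $H$ have the form (1), and let $0\le\tau-E_{\rm LB}\le g\le0.08\Lambda'$. With ideal catalysts, clock state and Fourier transform, every eigenstate of energy $E$ gives*

$$\mathbb E\Big[\big(\min(\hat E,\tau)-\min(E,\tau)\big)^2\Big]\le g(2\Lambda'-g)\left[\frac{\pi^2}{4(M+2)^2}+8.66\,\delta^2\right].$$

*Proof.* Define $\phi\in[0,\pi]$ by $E=E_{\rm LB}+\Lambda'(1-\cos\phi)$, and define $\phi_\tau$ from $\tau$ in the same way. Then $s=\sin(\phi/2)$ and $\sin(\phi_\tau/2)\le0.2$. Both $s$ and $\tilde s$ are below 0.94, so $\phi$ and $\tilde\phi$ are at most $\pi-\phi_\tau$.

Let $f(a)=\min\{E_{\rm LB}+\Lambda'(1-|\cos a|),\tau\}$. This function is even, and the error to be bounded is $f(\hat\phi)-f(\phi)$. For $a,a'\in[0,\phi_\tau]$ at distance $t$,

$$|\cos a-\cos a'|\le2\sin(\phi_\tau-t/2)\sin(t/2)\le\sin\phi_\tau\sin t .$$

Folding two angles into $[0,\pi/2]$ and capping them at $\phi_\tau$ does not increase their distance modulo $\pi$. Hence, for all real $a$ and $a'$,

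$$|f(a)-f(a')|\le\sqrt{g(2\Lambda'-g)}\;|\sin(a-a')| . \tag{7}$$

For each $\tilde\phi$ we now choose an angle $\phi_0$ with $f(\phi_0)=f(\phi)$. If $E\le\tau$, take $\phi_0=\phi$. Otherwise take $\phi_0=\max(\tilde\phi,\phi_\tau)$. We claim that

$$|\sin(\tilde\phi-\phi_0)|\le2.08\,|\tilde s-s| . \tag{8}$$

This is trivial if $\phi_0=\tilde\phi$. In the remaining cases, $\theta=\phi_0/2$ satisfies $\sin\theta\le0.2$ and $|\tilde s-\sin\theta|\le|\tilde s-s|$. Put $\eta=\tilde\phi/2-\theta$ and $\xi=\tan(\eta/2)\in[-1,1]$. Then

$$\tilde s-\sin\theta=\sin\eta\,(\cos\theta-\xi\sin\theta),$$

$$0\le\cos\eta\le1-\xi^2\le1.04(\cos\theta-\xi\sin\theta).$$

The last step follows by minimizing a quadratic in $\xi$, since $1.04\cos\theta-1-0.2704\sin^2\theta>0$. Substituting into $\sin2\eta=2\sin\eta\cos\eta$ proves Eq. (8).

Combining Eqs. (6)–(8) and averaging over $\tilde\phi$ with Lemma 6 proves the theorem, because $2\cdot2.08^2<8.66$. ∎

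## Appendix E: Cost estimates for nitrogenase

The following operations are performed once per step.

1. **Outer alias sampling.** We split the nine address bits as $6+3$ and convert each part to one-hot form. A full one-hot register on $n$ bits costs $2^{n+1}-4$ T gates, since its first split is free. Lemma 1(b) reads each of the 16 table bits with 10 T gates. The comparison and the choice of index take 16 ANDs. The total is $124+12+160+64=360$.
2. **Row register.** A one-hot register for $\alpha$ takes $L-1$ splits in nine rounds.

The following operations are performed in each of the two uses of $S$. Their work registers are erased for free before the next reflection.

3. **Inner alias sampling.** We convert $n$ bits to one-hot form, read $n+7$ table bits by Lemma 1(b), and use $n+7$ ANDs to obtain $b$.
4. **Address.** The wires for $r$ are parities of row wires. Splitting them according to $b$ takes $RB$ splits in $n$ rounds. Together with the one-body row wires they form a one-hot address $x$. One AND flags the identity term of the one-body rows.
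5. **Weight sign.** In one-body rows we let $b$ play the role of $c$, so that $(x,c)$ determines the term. For each of the $C$ values of $c$ we compute the sign with 22 T gates, and apply a CZ gate with the wire for that value.
6. **Tree signs.** These cost $20+10$ T gates per node. The digits of $\Theta_0$ are free parities of $x$.
7. **Frames and rotations.** Equation (4) contains two frame changes and four tree circuits.

Each of the two reflections unprepares and prepares every seed, at $4(J+1)$ T gates per seed. The inner reflection tests $\nu=n+2\ell_{\max}+10$ qubits, using $\nu-2$ ANDs and one more for the spin exception. The outer reflection tests $\nu+17$ qubits with $\nu+15$ ANDs. The clock adds one AND. Table II collects these counts.

| Component | T gates | $N=76$ | $N=54$ |
|---|---|---|---|
| Inner alias sampling | $2^{n+1}-4+(n+7)(2^n+6)$ | 1034 | 516 |
| Address | $2RB+2n+4$ | 1726 | 554 |
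| Weight sign | $22C$ | 418 | 594 |
| Tree signs | $30(N-1)$ | 2250 | 1590 |
| Frames | $6N$ | 456 | 324 |
| Tree rotations | $4\sum_\ell n_\ell(4k_\ell-6)$ | 3768 | 2648 |
| Seeds | $120\,\ell_{\max}+88$ | 928 | 808 |
| *Subtotal, incurred twice* | | *10,580* | *7034* |
| Outer alias sampling | $360$ | 360 | 360 |
| Row register | $2L+16$ | 738 | 664 |
| Reflections and clock | $4(2\nu+15)$ | 300 | 276 |
| **Total per step** | | **22,558** | **15,368** |
| ANDs included, at four T gates each | | 1703 | 1223 |

**Table II.** Cost of one walk step. The node counts $n_\ell$ are $(38,19,9,5,2,1,1)$ for $N=76$ and $(27,13,7,3,2,1)$ for $N=54$.

It remains to count the operations performed once per run. To prepare the sine window, apply the phases $e^{\pm i\pi(j+1)/(M+2)}$ to a uniform clock, with the sign set by an ancilla in $|+\rangle$. Accept if the ancilla is found in $|-\rangle$ and $j\le M$. For $D\le2^{17}$, an attempt uses at most 18 rotations and 17 ANDs, and it succeeds with probability $(M+2)/2D>1/4$. We allow 100 attempts.

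Including the Fourier transform and the five catalysts, fewer than 2300 rotations must be synthesized. Each costs at most $4\cdot52+11$ T gates at accuracy $2^{-52}$ [22]. The one-time cost is therefore below $10^6$ T gates. Synthesis errors and the chance of 100 failures change the output distribution by less than $10^{-12}$ in total variation. They add at most $10^{-12}g^2$ to the mean squared error.

**Corollary 1.** *For the 76-orbital Hamiltonian of Ref. [12], the specification (2) can be met for every 113-electron eigenstate with fewer than $1.592\times10^9$ T gates.*

*Proof.* We have $L=361$ and $n=6$, so Eq. (5) allows $\rho=0.928$. Then $\Lambda'<208.5$ Ha and $g(2\Lambda'-g)<1959.5\ {\rm Ha}^2$. Take $M=70{,}500$. By Theorem 1, the mean squared error in ${\rm Ha}^2$ is at most

$$1959.5\,(4.9641\times10^{-10}+1.375\times10^{-11})+2.3\times10^{-11}<10^{-6}.$$

The number of T gates is less than $70{,}500\times22{,}558+10^6$. ∎

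For the 54-orbital parameters, $\rho=0.928$ gives $g(2\Lambda'-g)<533.8\ {\rm Ha}^2$, and $M=36{,}500$ suffices. Under the conversion rule of Ref. [12], a step consumes 9576 CCZ states for $N=76$ and 6461 for $N=54$. These figures give the entries of Table I.

The qubit counts follow from Table III.

| Register | $N=76$ | $N=54$ |
|---|---|---|
| System | 152 | 108 |
| Clock, its iteration, and catalysts | 39 | 37 |
| Outer sampling | 120 | 120 |
| Rows | 361 | 324 |
| Inner sampling, $\sigma$ and $\zeta$ | 105 | 70 |
| Address | 871 | 281 |
| Signs | 169 | 133 |
| Seeds | 247 | 215 |
| Scratch | 50 | 50 |
| **Total** | **2114** | **1338** |

**Table III.** Upper bounds on the number of logical qubits.

## Appendix F: Asymptotic cost

**Theorem 2.** *Let $u_1,\dots,u_K\in\mathbb R^N$ be unit vectors, with $N\ge2$ and $d\ge1$. The operator*

$$0.9\sum_x|x\rangle\langle x|\otimes Z_\uparrow(u_x)$$

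*can be block encoded to error $2^{-d}$ with $O(N+\sqrt{KNd}+d\log N)$ T gates.*

*Conversely, suppose that $K\ge N$ and that $d$ exceeds an absolute constant. Then some choice of vectors requires $\Omega(\sqrt{KNd})$ T gates, even if the unitary is implemented with ancillas, measurements and feedforward.*

*Proof.* For the upper bound, aim two independent trees at $u_x$ with $J=d+O(1)$. Use a weight sign of mean $0.9/(\kappa\kappa')$ to the same precision. Lemma 3 gives the required accuracy.

The rotations cost $O(\sum_\ell n_\ell k_\ell)=O(N)$, because $n_\ell=O(N/2^\ell)$. A table of $Q$ words of $w$ bits can be read with $O(\sqrt{Qw}+w)$ T gates [23]. The coarse angles form $K$ words of $O(N)$ bits. The signs of round $\ell$ form $O(Kd)$ words of $n_\ell$ bits, addressed by $x$ and the seed. Summing the geometric series gives $O(N+\sqrt{KNd})$. Preparing and unpreparing the $O(\log N)$ seeds and catalysts costs $O((d+\log\log N)\log N)$.

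The lower bound is a counting argument of the kind used in Refs. [15,23]. Let $e_1$ be the state with one electron in the first orbital. Apply the circuit to $e_1$ and a uniform superposition over $K'$ addresses, where $K'$ is the largest power of two not exceeding $K$. Postselect on the encoded block. The result is within $O(2^{-d})$ of

$$\frac1{\sqrt{K'}}\sum_x|x\rangle|v_x\rangle,\qquad v_x=e_1-2(u_x\cdot e_1)u_x .$$

Each $v_x$ can be any real unit vector. Take its first component to be positive, and let the others range over $[-1/(2\sqrt N),1/(2\sqrt N)]$. This is a cube of dimension $K'(N-1)$. Comparing its volume with that of a ball shows that $2^{\Omega(KNd)}$ different output states are needed.

Now fix a measurement record of a circuit with $n_T$ T gates. Its output is the image of $n_T$ magic states under a postselected stabilizer map. Such a map is described by a stabilizer state on $w=n_T+N+\lceil\log_2K\rceil$ qubits, and there are $2^{O(w^2)}$ such states [24]. Hence $w=\Omega(\sqrt{KNd})$. Since $N+\lceil\log_2K\rceil=O(\sqrt{KN})$, the claim follows for sufficiently large $d$. ∎
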